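\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title[Logarithmic weights and the conjecture of Magnus]{Recurrence coefficients for weights with logarithmic singularities and the conjecture of Magnus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study polynomials orthogonal on $(-1,1)$ with respect to a weight that behaves like $(1-x)^\alpha\log\frac{\kappa}{1-x}$ at $1$ and like $(1+x)^\beta$ at $-1$. We prove the conjecture of A.~Magnus on their recurrence coefficients for all $\alpha,\beta>-1$, with explicit constants, under a condition on three derivatives of the weight. The conjecture becomes false if this condition is weakened from $o$ to $O$. More generally, we obtain expansions to all orders in $1/\log n$, with sharp remainders, for algebraic singularities with slowly varying factors at the endpoints and inside the interval. The local parametrices are constructed as solutions of $\db$-problems.
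\end{abstract}

\maketitle

\section{Introduction}

The orthonormal polynomials $p_n$ of a weight $w$ on $(-1,1)$ satisfy
\[
xp_n(x)=b_np_{n+1}(x)+a_np_n(x)+b_{n-1}p_{n-1}(x),\qquad a_n\in\R,\quad b_n>0 .
\]
Let $\alpha,\beta>-1$, and suppose that the limits
\begin{equation}\label{limits}
\lim_{x\to1}\frac{w(x)}{-(1-x)^\alpha\log(1-x)},\qquad \lim_{x\to-1}\frac{w(x)}{(1+x)^\beta}
\end{equation}
are finite and positive. Magnus \cite{Magnus} conjectured that there are constants $B$, $C$ with
\begin{align}
a_n&=\frac{\beta^2-\alpha^2}{4n^2}+\frac{2B}{n^2\log n}+\frac{2C}{n^2\log^2n}+o\Big(\frac1{n^2\log^2n}\Big),\label{Ma}\\
b_n&=\frac12-\frac{\alpha^2+\beta^2-\frac12}{8n^2}+\frac{B}{n^2\log n}+\frac{C}{n^2\log^2n}+o\Big(\frac1{n^2\log^2n}\Big).\label{Mb}
\end{align}
(We follow the formulation in \cite[Section 1.1]{DP}.) As far as we know, this has been proved only for $w(x)=\log\frac{2k}{1-x}$. Conway and Deift \cite{CD} treated $k>1$, where $(\alpha,\beta)=(0,0)$. Deift and Piorkowski \cite{DP} treated $k=1$, where $(\alpha,\beta)=(0,1)$. In both cases $B=0$, $C=-\frac3{32}$, and the error is $O(n^{-2}\log^{-3}n)$.

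Our first result covers all exponents. We write $\psi=\Gamma'/\Gamma$.

\begin{thm}\label{T1}
Let $\alpha,\beta>-1$ and $\kappa>0$, and let $w$ be positive and $C^3$ on $(-1,1)$. Write
\[
w(x)=e^{R_+(x)}(1-x)^\alpha\log\frac{\kappa}{1-x}\ \text{ near }1,\qquad w(x)=e^{R_-(x)}(1+x)^\beta\ \text{ near }-1,
\]
and suppose that
\begin{equation}\label{reg}
(1\mp x)^kR_\pm^{(k)}(x)=o\big(\log^{-2}(1\mp x)\big),\qquad x\to\pm1,\quad k=1,2,3 .
\end{equation}
Then \eqref{Ma} and \eqref{Mb} hold with
\[
B=\frac\alpha8,\qquad C=-\frac3{32}+\frac\alpha8\,\psi(\alpha+1)-\frac\alpha{16}\log\frac\kappa2 .
\]
On the other hand, for all $\alpha,\beta>-1$ there is a positive real analytic weight on $(-1,1)$ that satisfies \eqref{limits}, and \eqref{reg} with $O$ in place of $o$, for which \eqref{Ma} and \eqref{Mb} fail whatever $B$ and $C$ are.
\end{thm}

The first part applies, for example, to $(1-x)^\alpha(1+x)^\beta\big(h_1(x)\log\frac1{1-x}+h_2(x)\big)$, where $h_1,h_2\in C^3[-1,1]$, $h_1(1)>0$ and the last factor is positive on $[-1,1)$. Here $\log\kappa=h_2(1)/h_1(1)$. The second part shows that the limits \eqref{limits} alone do not imply the conjectured expansion.

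Theorem \ref{T1} follows from more general results. Call a real $C^\infty$ function $u$, defined near $+\infty$, \emph{slow} if there is $\rho>0$ such that $u^{(k)}(s)=O(s^{-k\rho})$ for every $k\ge1$. Examples are $p\log(s+\log\kappa)$ with $p\in\R$, $\log\log s$, and $s^a$ with $a<1$. Let $S\subset[-1,1]$ be a finite set containing $\pm1$, and let $N>0$.

\medskip
\noindent\textbf{Hypothesis $(H_N)$.} The weight $w$ is positive and $C^3$ on $[-1,1]\setminus S$. Near each $c\in S$, with $t=|x-c|$,
\begin{equation}\label{H1}
\log w(x)=\lambda_c\log t+u_c\big(\log\tfrac1t\big)+R_c(x),\qquad t^kR_c^{(k)}(x)=O\big(|\log t|^{-N}\big),\quad k=1,2,3,
\end{equation}
where $\lambda_c>-1$ and $u_c$ is slow. If $|c|<1$, we also require
\begin{equation}\label{H2}
R_c(c+t)-R_c(c-t)=O\big(|\log t|^{-N-1}\big).
\end{equation}

A \emph{differential series} is a formal sum whose $k$-th term, $k\ge0$, is a real polynomial in $u',\dots,u^{(k)}$ with a total of $k$ differentiations in each monomial. We say that this term has order $k$. For slow $u$ it is $O(s^{-k\rho})$. In the formulas below the series are truncated at any order $k$ with $k\rho>N$.

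\begin{thm}\label{T2}
For each $\lambda>-1$ there is a differential series, depending only on $\lambda$,
\[
Q_\lambda[u]=(\lambda-u')^2+\big(4\lambda\psi(\lambda+1)-2\big)u''+(\text{terms of order}\ge3),
\]
with the following property. Let $w$ satisfy $(H_N)$ with $S=\{-1,1\}$, and let $Q_\pm$ be the value of $Q_{\lambda_{\pm1}}[u_{\pm1}]$ at $\log(n^2/2)$. Then
\[
a_n=\frac{Q_--Q_+}{4n^2}+O\Big(\frac1{n^2\log^Nn}\Big),\qquad
b_n=\frac12+\frac{1-2Q_+-2Q_-}{16n^2}+O\Big(\frac1{n^2\log^Nn}\Big).
\]
If \eqref{H1} holds with $o$ in place of $O$, then so do these formulas.
\end{thm}

If $u(s)=p\log(s+\log\kappa)$, the term of order $k$ is a constant multiple of $(s+\log\kappa)^{-k}$. Thus a weight with arbitrary real powers of logarithms at both endpoints, which satisfies $(H_N)$ for all $N$, has a complete expansion in powers of $1/\log n$. For the weights of \cite{CD,DP} the next term is as follows.

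\begin{cor}\label{C1}
Let $w(x)=\log\frac{2k}{1-x}$, with $\beta=0$ if $k>1$ and $\beta=1$ if $k=1$. Put $\mathcal L=\log(n\sqrt k)+\gamma_E$, where $\gamma_E$ is Euler's constant. Then, up to errors $O(n^{-2}\log^{-4}n)$,
\[
a_n=\frac{\beta^2}{4n^2}-\frac3{16n^2\mathcal L^2},\qquad b_n=\frac12+\frac{1-2\beta^2}{16n^2}-\frac3{32n^2\mathcal L^2}.
\]
\end{cor}

Magnus also considered logarithmic singularities inside the support, which occur in the densities of states of two-dimensional lattices. These produce larger, oscillating terms.

\begin{thm}\label{T3}
For each $\lambda>-1$ there is a differential series, depending only on $\lambda$,
\[
W_\lambda[u]=\lambda-u'+\psi\big(\tfrac{\lambda+1}2\big)u''+(\text{terms of order}\ge3),
\]
with the following property. Let $w$ satisfy $(H_N)$. For $c\in S\cap(-1,1)$ put $\theta_c=\arccos c$, let $W_c$ be the value of $W_{\lambda_c}[u_c]$ at $\log\frac n{2\sin\theta_c}$, and let
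\[
\omega_c=\frac{\sin\theta_c}\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{\log w(x)}{\sqrt{1-x^2}}\,\frac{dx}{x-c}.
\]
Then, with sums over $c\in S\cap(-1,1)$,
\begin{align*}
a_n&=-\frac1{2n}\sum_cW_c\sin\theta_c\cos\big((2n+1)\theta_c+\omega_c\big)+O\Big(\frac1{n\log^Nn}\Big),\\
b_n&=\frac12-\frac1{4n}\sum_cW_c\sin\theta_c\cos\big((2n+2)\theta_c+\omega_c\big)+O\Big(\frac1{n\log^Nn}\Big).
\end{align*}
If \eqref{H1} and \eqref{H2} hold with $o$ in place of $O$, then so do these formulas.
\end{thm}

For a singularity $\log\frac\kappa{|x-c|}$ we have $W_c\sim-1/\log n$, so its contribution to $b_n$ has amplitude asymptotic to $\sin\theta_c/(4n\log n)$. Finally, the remainders above cannot be improved.

\begin{thm}\label{T4}
Let $w_0$ satisfy $(H_{N+1})$, let $c\in S$, and put
\[
w=w_0\exp\big(\ell^{-N}\sin\ell\big),\qquad \ell=\log\frac4{|x-c|}.
\]
Then $w$ satisfies $(H_N)$ with the same exponents and slow functions as $w_0$. If $S=\{-1,1\}$, neither remainder in Theorem \ref{T2} is $o(n^{-2}\log^{-N}n)$. If $|c|<1$, the remainders in Theorem \ref{T3} are not both $o(n^{-1}\log^{-N}n)$.
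\end{thm}

The main obstacle in \cite{CD,DP} is that no explicit parametrix is known at a logarithmic singularity. We pass to the unit circle and use the fact that, at the scale $1/n$, the weight is a small perturbation of a pure power. A triangular transformation removes the singularity exactly, whatever its exponent. What remains is a $\db$-problem with a bounded coefficient, concentrated near the singular points. Each point then contributes two functionals of the rescaled weight. Their Taylor expansions give the series $Q_\lambda$ and $W_\lambda$, and the first coefficients can be read off from one explicit family of polynomials.

The paper is arranged as follows.
\begin{itemize}
\item In Section \ref{S2} we solve the local problem and introduce the two functionals.
\item In Section \ref{S3} we compare the Riemann--Hilbert problem for the polynomials with the local problems.
\item In Section \ref{S4} we deduce the theorems.
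\item In Appendix \ref{App} we compute the Taylor coefficients that are needed.
\end{itemize}
We do not treat jump discontinuities, and we do not claim that three derivatives are necessary.

For purely algebraic singularities with an analytic factor, expansions in powers of $1/n$ are due to Kuijlaars, McLaughlin, Van Assche and Vanlessen \cite{KMVV} and to Vanlessen \cite{Van}. When all $u_c$ vanish, Theorem \ref{T3} gives the leading term found in \cite{Van}. On the circle, the leading behavior of the Verblunsky coefficients for one singularity with a slowly varying factor was studied, for a restricted range of exponents, in the theory of stationary processes; see \cite{Inoue,BIK}. The $\db$ steepest descent method, including the Taylor extension of the weight used below, is due to McLaughlin and Miller \cite{MM}. Local parametrices were obtained from Fredholm theory and a vanishing lemma in \cite{DKMVZ,KM}; see also \cite{Pio}. Our identity \eqref{compare} is the $\db$ analogue of the comparison formula of \cite[Section 4]{CD}.

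\section{The Szeg\H{o} function and the local problem}\label{S2}

We write $\zeta=\xi+i\eta$ and $\db=\frac12(\partial_\xi+i\partial_\eta)$. Area measure is $d^2\zeta$, and $\delta_\R$ is length measure on $\R$. The matrices $E_{12},E_{21}$ are matrix units, and $\sigma_3=\operatorname{diag}(1,-1)$. Subscripts $\pm$ on a function denote boundary values from above and below. Fix an even smooth $\chi\colon\R\to[0,1]$ with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$.

\subsection{The auxiliary functions}
For $\delta\ge0$, let $X_\delta$ consist of the $C^3$ functions $h$ on $\R\setminus\{0\}$ for which
\[
\|h\|_\delta=|h(-1)-h(1)|+\sup_{\xi\ne0}\ \max_{k=1,2,3}|\xi^kh^{(k)}(\xi)|\min\big(|\xi|,|\xi|^{-1}\big)^\delta<\infty .
\]
Functions that differ by a constant are identified, and in the next formulas we take $h(1)=0$.

Fix $\gamma>-\frac12$. For real $h$ with $\|h\|_0\le\gamma+\frac12$, put $v=2\gamma\log|\xi|+h$. Then $e^v\le C|\xi|^{\gamma-1/2}$ near $0$, so $e^v$ is locally integrable. Define
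\begin{equation}\label{aux}
\begin{gathered}
\hat v=(1-\chi)v,\qquad g=e^{-\hat v},\qquad \tilde g(\zeta)=g(\xi)+i\eta g'(\xi)-\tfrac12\eta^2g''(\xi),\\
D(\zeta)=\exp\Big(\frac1{2\pi i}\int_\R\hat v(t)\Big(\frac1{t-\zeta}-\frac1t\Big)dt\Big)\quad(\eta>0),\qquad D(\zeta)=\overline{D(\bar\zeta)}\quad(\eta<0),\\
q(\zeta)=\frac{\chi(|\zeta|/3)}{2\pi i}\int_{-2}^2\frac{e^{v(t)}-e^{\hat v(t)}}{t-\zeta}\,dt .
\end{gathered}
\end{equation}
Thus $D$ is a Szeg\H{o} function, $D_+D_-=e^{\hat v}$, and $\db\tilde g=-\frac14\eta^2g'''(\xi)$. In the sense of distributions,
\begin{equation}\label{dq}
\db q=\tfrac i2\big(e^v-e^{\hat v}\big)\delta_\R-\mu,
\end{equation}
where $\mu$ is a bounded function supported in $3\le|\zeta|\le6$. Let
\begin{equation}\label{T}
T=\begin{pmatrix}0&-D\\D^{-1}&e^{i\zeta}D\tilde g\end{pmatrix}\quad(\eta>0),\qquad
T=\begin{pmatrix}e^{-i\zeta}D&0\\D\tilde g&e^{i\zeta}D^{-1}\end{pmatrix}\quad(\eta<0).
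\end{equation}
Then $\det T=1$, and on the real line
\begin{equation}\label{Tjump}
T_-=\big(I+e^{-i\xi}e^{\hat v}E_{12}\big)T_+ .
\end{equation}
Off the real line we set
\begin{equation}\label{A}
\cA[h]=T^{-1}\db T+e^{-i\zeta}\mu\,T^{-1}E_{12}T .
\end{equation}
Explicitly,
\begin{equation}\label{Aexp}
\cA[h]=\begin{cases}
e^{i\zeta}D^2\,\db\tilde g\,E_{12}+\mu\begin{pmatrix}\tilde g&e^{i\zeta}D^2\tilde g^2\\-e^{-i\zeta}D^{-2}&-\tilde g\end{pmatrix},&\eta>0,\\[3ex]
e^{-i\zeta}D^2\,\db\tilde g\,E_{21}+\mu\begin{pmatrix}\tilde g&e^{i\zeta}D^{-2}\\-e^{-i\zeta}D^2\tilde g^2&-\tilde g\end{pmatrix},&\eta<0 .
\end{cases}
\end{equation}

\begin{lemma}\label{L1}
With constants depending only on $\gamma$, we have $(|D|^2g)^{\pm1}\le C(1+|\eta|)^C$ and
\begin{equation}\label{Abound}
|\cA[h](\zeta)|\le Ce^{-3|\eta|/4}(1+|\xi|)^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\hat v^{(k)}|\le C(1+|\xi|)^{-k}$ for $k=1,2,3$. Hence $|\hat v(\xi)-\hat v(\xi')|\le C\log(2+|\xi-\xi'|)$. Since $2\log|D|$ is the Poisson integral of $\hat v$, it follows that $\big|2\log|D(\zeta)|-\hat v(\xi)\big|\le C\log(2+|\eta|)$. This is the first claim. The second follows from \eqref{Aexp}, because $|g^{(k)}|\le Cg\,(1+|\xi|)^{-k}$.
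\end{proof}

\subsection{Solvability}
Let $\cB$ be the Banach space of measurable trace-free $2\times2$ matrix functions with norm
\[
\|\cA\|=\operatorname*{ess\,sup}_{\zeta}\ e^{|\eta|/2}(1+|\xi|)^{5/2}|\cA(\zeta)| .
\]
For $\cA\in\cB$ and a bounded row vector function $p$, put
\[
(C_\cA p)(\zeta)=\frac1\pi\int\frac{p(\zeta')\cA(\zeta')}{\zeta-\zeta'}\,d^2\zeta' .
\]
Since $\cA$ is integrable and $O((1+|\zeta|)^{-5/2})$, we have $|C_\cA p|\le C\|\cA\|\|p\|_\infty(1+|\zeta|)^{-1}$. The image of the unit ball is also equicontinuous, so $C_\cA$ is compact on $L^\infty$.

\begin{prop}\label{P1}
For every $\gamma>-\frac12$, the operator $1-C_{\cA[0]}$ is invertible on $L^\infty$.
\end{prop}

\begin{proof}
It suffices to prove injectivity. Let $p=C_{\cA[0]}p$. Then $p$ is continuous, $p=O(|\zeta|^{-1})$ at infinity, and $\db p=p\cA[0]$. Put $(y_1,y_2)=pT^{-1}$. By \eqref{A}, off the real line $\db y_1=0$ and $\db y_2=e^{-i\zeta}\mu y_1$. By \eqref{Tjump}, $y_1$ has no jump, and $y_{2+}-y_{2-}=e^{-i\xi}e^{\hat v}y_1$. So $y_1$ is entire, and by \eqref{dq} the function
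\[
H(\zeta)=e^{i\zeta}\,\overline{y_1(\bar\zeta)}\,\big(y_2+e^{-i\zeta}qy_1\big)(\zeta)
\qquad\text{satisfies}\qquad \db H=\tfrac i2|y_1|^2e^v\delta_\R .
\]
From \eqref{T} and Lemma \ref{L1},
\[
|y_1|\le C|p|\,|D|^{-1}\max(1,e^{-\eta}),\qquad |y_2|\le|p|\,|D|\min(1,e^{\eta}).
\]
Hence $H=O(|\zeta|^{-2})$ at infinity. Test $\db H$ against $\chi(|\zeta|/R)$ and let $R\to\infty$. This gives $\int_\R|y_1|^2e^v\,d\xi=0$, so $y_1=0$. Now $y_2$ is entire and of polynomial growth, and it tends to $0$ along the negative imaginary axis. Therefore $y_2=0$ and $p=0$.
\end{proof}

\subsection{Two functionals}
By Proposition \ref{P1} and the Neumann series, there is a ball $\mathbb B\subset\cB$ centered at $\cA[0]$ on which $(1-C_\cA)^{-1}$ is uniformly bounded. The \emph{local parametrix} $P=(1-C_\cA)^{-1}I$ is an analytic and Lipschitz function of $\cA\in\mathbb B$. It solves $\db P=P\cA$ and tends to $I$ at infinity. Since $\operatorname{tr}\cA=0$, Liouville's theorem gives $\det P=1$. Consequently
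\begin{equation}\label{FG}
\cF=\frac i\pi\int(P\cA)_{12}\,d^2\zeta,\qquad
\cG=\frac1{2\pi}\int\zeta\,\big(P[\sigma_3,\cA]P^{-1}\big)_{12}\,d^2\zeta
\end{equation}
are analytic and Lipschitz on $\mathbb B$. We write $\cF(h)$ and $\cG(h)$ for their values at $\cA[h]$.

\begin{prop}\label{P2}
There is $\epsilon_0=\epsilon_0(\gamma)>0$ such that, for real $h$ with $\|h\|_0\le\epsilon_0$, $\cA[h]$ lies in the ball with the same center as $\mathbb B$ and half its radius. There are symmetric $k$-linear forms $\cF_k$ with the following property. If $K\ge1$ and $0<K\delta<\min(\frac12,\gamma+\frac12)$, then the $\cF_k$ with $k<K$ are bounded on $X_\delta$, and for real $h,h^*$ with $\|h\|_0,\|h^*\|_0\le\epsilon_0$,
\begin{equation}\label{Taylor}
\cF(h)=\sum_{k=0}^{K-1}\cF_k[h,\dots,h]+O\big(\|h\|_\delta^K\big),\qquad |\cF(h)-\cF(h^*)|\le C\|h-h^*\|_\delta .
\end{equation}
The same holds for $\cG$, with forms $\cG_k$.
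\end{prop}

\begin{proof}
Let $\|h\|_0,\|h^*\|_0\le\gamma+\frac12$, and put $b=h^*-h$ and $\hat b=(1-\chi)b$. Then
\[
|\hat b^{(l)}(\xi)|\le C\|b\|_\delta(1+|\xi|)^{\delta-l}\quad(0\le l\le3),\qquad |b(\xi)|\le C\|b\|_\delta|\xi|^{-\delta}\quad(|\xi|\le2).
\]
Moreover
\[
\Big|\int_\R\hat b(t)\Big(\frac1{t-\zeta}-\frac1t\Big)dt\Big|\le C\|b\|_\delta(1+|\zeta|)^\delta .
\]
To see this, cut out smoothly the range where $|t|$ is comparable to $1+|\zeta|$. On that range, rescale and use that the Cauchy integral of a $C^1$ function with fixed compact support is bounded by a multiple of its $C^1$ norm. Elsewhere, estimate the integrand by its modulus.

Now differentiate \eqref{Aexp} for $\cA[h+tb]$ with respect to $t\in[0,1]$. The first term of \eqref{Aexp} is a multiple of $\eta^2e^{\pm i\zeta}D^2g\,(\hat v'''-3\hat v'\hat v''+\hat v'^3)$. By the bounds above, each derivative costs at most a factor $C\|b\|_\delta(1+|\zeta|)^\delta$. Since $K\delta<\frac12$, the margin between \eqref{Abound} and the norm of $\cB$ absorbs $K$ such factors. The second term is supported in $|\zeta|\le6$. There we need in addition only
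\[
\int_{-2}^2|b|^ke^{v+tb}\,d\xi\le C\|b\|_\delta^k\int_{-2}^2|\xi|^{\gamma-1/2-k\delta}\,d\xi\le C'\|b\|_\delta^k .
\]
Thus $\|\partial_t^k\cA[h+tb]\|\le C\|b\|_\delta^k$ for $k\le K$.

The case $k=1$ shows that $h\mapsto\cA[h]$ is Lipschitz for $\|\cdot\|_\delta\le\|\cdot\|_0$, which yields $\epsilon_0$. At $h=0$, $t=0$, the $k$-th derivative is the diagonal of a $k$-linear map into $\cB$. The same estimates show that this map is bounded on all of $X_\delta$. Apply Taylor's formula in $t$, and compose with the power series of $\cF$ and $\cG$ at $\cA[0]$.
\end{proof}

We extend the forms to complex functions by linearity. Let $\mathcal E_\delta\subset X_\delta$ be the span of the functions $\log^l|\xi|$, $l\ge1$, and $|\xi|^\sigma$, $|\Re\sigma|<\delta$. The next proposition is proved in Appendix \ref{App}. It is not used in Section \ref{S3}.

\begin{prop}\label{P3}
Let $K\ge2$ and $\delta$ be as in Proposition \ref{P2}, and let $1\le k<K$.
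\begin{enumerate}
\item[(a)] $\cF_0=\cG_0=\gamma$, and $\cF_k[\log|\xi|,\dots,\log|\xi|]=0$ if $k\ge2$.
\item[(b)] For $h\in\mathcal E_\delta$,
\begin{equation}\label{GF}
\cG_k[h,\dots,h]=\cF_k[h,\dots,h]+k\,\cF_k[\xi h',h,\dots,h].
\end{equation}
If $h$ is real, then $\cF_k[h,\dots,h]$ is real.
\item[(c)] For $|\Re\sigma|<\delta$,
\[
\cF_1\big[|\xi|^\sigma\big]=\Lambda(\sigma):=\frac{\sigma\,2^\sigma\,\Gamma\big(\frac{1-\sigma}2\big)\Gamma\big(\gamma+\frac{1+\sigma}2\big)}{2\sqrt\pi\,\Gamma\big(1-\frac\sigma2\big)\Gamma\big(\gamma+\frac{1-\sigma}2\big)} .
\]
In particular, $\cF_1[\log|\xi|]=\frac12$ and $\cF_1[\log^2|\xi|]=\log4+\psi(\gamma+\frac12)$.
\end{enumerate}
\end{prop}

\section{The Riemann--Hilbert approach}\label{S3}

Let $\Theta=\{\theta_j\}$ be a finite nonempty subset of $\R/2\pi\mathbb Z$, and let $\gamma_j>-\frac12$. Let $V$ be a real $2\pi$-periodic function, $C^3$ off $\Theta$, with
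\begin{equation}\label{V1}
|V^{(k)}(\theta)|\le C_0\operatorname{dist}(\theta,\Theta)^{-k},\qquad k=1,2,3 .
\end{equation}
Let $n$ be large. Suppose that for each $j$ there is a real $h_j$ with $\|h_j\|_0\le\epsilon_0(\gamma_j)$ and
\begin{equation}\label{V2}
V(\theta_j+\xi/n)-V(\theta_j+1/n)=2\gamma_j\log|\xi|+h_j(\xi),\qquad 0<|\xi|\le\sqrt n .
\end{equation}
We call $h_j$ a \emph{profile} at scale $n$. Define
\[
\hat V(\theta)=V(\theta)+\sum_j\chi\big(n(\theta-\theta_j)\big)\big(V(\theta_j+1/n)-V(\theta)\big),\qquad
\hat\phi_j=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-\pi}^\pi\hat V(t)\cot\frac{\theta_j-t}2\,dt,
\]
where the cutoffs are extended periodically. Let $\Phi_m$ be the monic polynomials in $z=e^{i\theta}$ orthogonal with respect to $e^Vd\theta/2\pi$, and put $r_m=\Phi_m(0)$. This section proves the following proposition, in which $\cF(h_j)$ and $\cG(h_j)$ are formed with $\gamma=\gamma_j$.

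\begin{prop}\label{P4}
For $|m-n|\le2$,
\begin{equation}\label{r1}
r_m=\frac1n\sum_je^{i(m\theta_j+\hat\phi_j)}\cF(h_j)+O(n^{-9/8}).
\end{equation}
If $V$ is even and $\Theta\subset\{0,\pi\}$, then $\hat\phi_j=0$ and
\begin{equation}\label{r2}
r_m-r_{m+2}=\frac2{n^2}\sum_je^{im\theta_j}\cG(h_j)+O(n^{-17/8}).
\end{equation}
The constants, and the lower bound on $n$, depend only on $\Theta$, the $\gamma_j$ and $C_0$. In particular, $V$ may depend on $n$.
\end{prop}

In the proof we allow $|m-n|\le4$. Adding a constant to $V$ does not change $\Phi_m$, so we assume that $\hat V$ has mean zero.

\subsection{Riemann--Hilbert problem for $Y$}
Let $\Phi_m^*(z)=z^m\overline{\Phi_m(1/\bar z)}$. Let $Y$ be the matrix with columns
\[
Y_1=\begin{pmatrix}\Phi_m\\-\|\Phi_{m-1}\|^{-2}\Phi_{m-1}^*\end{pmatrix},\qquad
Y_2(z)=\frac1{2\pi i}\oint_{|s|=1}\frac{Y_1(s)s^{-m}e^{V(\arg s)}}{s-z}\,ds .
\]
This is the version on the circle \cite{BDJ} of the matrix of Fokas, Its and Kitaev \cite{FIK}. By orthogonality,
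\[
Y(z)=\big(I+O(1/z)\big)z^{m\sigma_3},\qquad z\to\infty .
\]
We regard $Y$ as a function of $\theta$ on the cylinder $\mathbb C/2\pi\mathbb Z$, so that $\Im\theta>0$ corresponds to $|z|<1$. Then $Y_+=Y_-(I+z^{-m}e^VE_{12})$ almost everywhere on the real line.

\subsection{The transformation $Y\to M$}
We repeat the construction of Section \ref{S2} in the variable $\theta$. Let $\tilde g$ be the extension of $e^{-\hat V}$ as in \eqref{aux}. With $\hat V_k$ the Fourier coefficients of $\hat V$, let $D=\exp\sum_{k\ge1}\hat V_kz^k$ for $\Im\theta>0$, and $D(\theta)=\overline{D(\bar\theta)}$ for $\Im\theta<0$. Let $q$ be the periodic extension of
\[
q(\theta)=\sum_j\frac{\chi(n|\theta-\theta_j|/3)}{2\pi i}\int_{\theta_j-2/n}^{\theta_j+2/n}\frac{e^{V(t)}-e^{\hat V(t)}}{t-\theta}\,dt .
\]
Define $\mu$, $T$ and $A$ by \eqref{dq}, \eqref{T} and \eqref{A}, with $V$, $\hat V$, $z^{\pm m}$ in place of $v$, $\hat v$, $e^{\pm i\zeta}$. Set
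\[
M=Y\big(I-z^{-m}qE_{12}\big)T .
\]

Near each real point, including the points of $\Theta$, the column $Y_2-z^{-m}qY_1$ differs by a continuous function from the Cauchy integral of the $C^3$ density $z^{-m}e^{\hat V}Y_1$. So it has continuous boundary values, and its jump is this density. By \eqref{Tjump}, $M$ is continuous on the cylinder. By \eqref{A}, $\db M=MA$.

At both ends of the cylinder $D\to1$, while $\tilde g$ grows polynomially in $\Im\theta$. Hence
\[
M(-i\infty)=I,\qquad M(+i\infty)=Y|_{z=0}\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad r_m=-M_{12}(+i\infty).
\]
In particular $M$ is bounded, and $\det M=1$. The matrix $A$ is bounded and decays exponentially in $|\Im\theta|$, as \eqref{Aj} and the lines after it show. So Liouville's theorem gives
\begin{equation}\label{IE}
M(\theta)=I+\int\mathcal K(\theta-\theta')M(\theta')A(\theta')\,d^2\theta',\qquad \mathcal K(\theta)=\frac i{\pi(e^{i\theta}-1)},
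\end{equation}
where the integral is over the cylinder. Letting $\Im\theta\to+\infty$, we obtain
\begin{equation}\label{Minf}
M(+i\infty)=I-\frac i\pi\int MA\,d^2\theta .
\end{equation}

\subsection{Comparison with the local problems}
Let $\Omega_j$ be the vertical strip in which $\theta_j$ is the point of $\Theta$ nearest to $\Re\theta$. Put $c_j=e^{i(m\theta_j+\hat\phi_j)}$. Define $\cA_j$ and $M_j$ on $\Omega_j'=n(\Omega_j-\theta_j)$ by
\begin{equation}\label{Aj}
A(\theta_j+\zeta/n)=n\,c_j^{\sigma_3/2}\cA_j(\zeta)c_j^{-\sigma_3/2},\qquad M(\theta_j+\zeta/n)=c_j^{\sigma_3/2}M_j(\zeta)c_j^{-\sigma_3/2},
\end{equation}
and put $\cA_j=0$ outside $\Omega_j'$.

Let $\hat v_j(\xi)=\hat V(\theta_j+\xi/n)-\hat V(\theta_j)$. For $\eta>0$, the quotient $D(\theta_j+\zeta/n)/D_+(\theta_j)$ equals the function $D$ of \eqref{aux} formed with $\hat v_j$. Indeed, both logarithms are analytic, vanish at $0$, and have half the Poisson integral of $\hat v_j$ as real part. Also $D_+(\theta_j)^2=e^{\hat V(\theta_j)+i\hat\phi_j}$. It follows that on $\Omega_j'$ the matrix $\cA_j$ is given by \eqref{Aexp} for $\gamma_j$ and $h_j$, with two changes: $\hat v$ is replaced by $\hat v_j$, and $e^{\pm i\zeta}$ by $e^{\pm im\zeta/n}$.

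By \eqref{V1} and \eqref{V2}, $|\hat v_j^{(k)}(\xi)|\le C(1+|\xi|)^{-k}$ on $\Omega_j'\cap\R$ for $k=1,2,3$, and $|\hat v_j(\xi)-\hat v_j(\xi')|\le C\log(2+|\xi-\xi'|)$ on all of $\R$. So the proof of Lemma \ref{L1} applies, and $\cA_j$ satisfies \eqref{Abound}. In particular $\int|A|\,d^2\theta=O(1/n)$.

\begin{lemma}\label{L2}
Let $P_j$ be the local parametrix of $\cA[h_j]$. Then
\[
\|\cA_j-\cA[h_j]\|=O(n^{-1/8}),\qquad \sup_{\Omega_j'}|M_j-P_j|=O(n^{-1/8}).
\]
\end{lemma}

\begin{proof}
On $|\zeta|\ge n^{1/4}$, the first estimate follows from \eqref{Abound} for both matrices. Let $|\zeta|\le n^{1/4}$. The functions $\hat v_j$ and $\hat v$ agree on $[-\sqrt n,\sqrt n]$, and both are $O(\log|t|)$ outside. Hence the two Szeg\H{o} functions have quotient $1+O(n^{-1/4}\log n)$. The functions $\tilde g$ and $\mu$ agree, and $e^{i(m-n)\zeta/n}=1+O(n^{-3/4})$. This proves the first estimate. In particular $\cA_j$ lies in the ball $\mathbb B$ for $\gamma_j$.

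Let $4d$ be the least distance between points of $\Theta+2\pi\mathbb Z$. Take $\theta\in\Omega_j$ in \eqref{IE}, and consider three ranges of $\theta'$.
\begin{itemize}
\item If $|\Re\theta'-\theta_j|\le d$, then $\mathcal K(\theta-\theta')-\frac1{\pi(\theta-\theta')}$ is bounded.
\item If $|\Re\theta'-\theta_k|\le d$ for some $k\ne j$, then $\mathcal K(\theta-\theta')$ is bounded.
\item Otherwise $|A(\theta')|\le Cn^{-2}e^{-3n|\Im\theta'|/4}$, and both kernels are locally integrable.
\end{itemize}
Since $\int|A|=O(1/n)$, we conclude that on $\Omega_j'$
\[
M_j=I+C_{\cA_j}M_j+e_j,\qquad |e_j|\le Cn^{-1}\sup|M| .
\]
Put $e_j=0$ outside $\Omega_j'$, and extend $M_j$ to the plane by this equation. Then $M_j=(1-C_{\cA_j})^{-1}(I+e_j)$. Hence $\sup|M|\le C+Cn^{-1}\sup|M|$. As $M$ is bounded, this gives $\sup|M|\le2C$ for large $n$. So $e_j=O(1/n)$, and the second estimate follows from the first.
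\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
By \eqref{Minf} and \eqref{Aj},
\[
r_m=\frac i{\pi n}\sum_jc_j\int(M_j\cA_j)_{12}\,d^2\zeta ,
\]
and Lemma \ref{L2} gives \eqref{r1}.

Now let $V$ be even and $\Theta\subset\{0,\pi\}$. Then $\hat V$ is even, so $\hat\phi_j=0$. Let $M'$ and $A'$ correspond to the degree $m+2$, with the same $n$. By \eqref{Aexp}, $A'=z^{\sigma_3}Az^{-\sigma_3}$. The numbers $c_j$ are the same for both degrees. Since $\db(M'M^{-1})=M'(A'-A)M^{-1}$, the argument that gave \eqref{Minf} yields
\begin{equation}\label{compare}
M'(+i\infty)M(+i\infty)^{-1}=I-\frac i\pi\int M'(A'-A)M^{-1}\,d^2\theta .
\end{equation}
On $\Omega_j$ we have $z=\pm e^{i\zeta/n}$. Therefore
\[
\cA_j'-\cA_j=\frac{i\zeta}n[\sigma_3,\cA_j]+O\big(n^{-2}|\zeta|^2e^{2|\eta|/n}|\cA_j|\big).
\]
By \eqref{Abound}, the integral of the last term over $\Omega_j'$ is $O(n^{-2}\log n)$. Lemma \ref{L2} applies to both degrees, so the right side of \eqref{compare} equals
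\[
I+\frac1{\pi n^2}\sum_jc_j^{\sigma_3/2}\Big(\int\zeta\,P_j\big[\sigma_3,\cA[h_j]\big]P_j^{-1}\,d^2\zeta\Big)c_j^{-\sigma_3/2}+O(n^{-17/8}).
\]
Multiply on the right by $M(+i\infty)=I+O(1/n)$, subtract $M(+i\infty)$, and take the $(1,2)$ entry. This gives \eqref{r2}.
\end{proof}

\section{Conclusion of the proofs}\label{S4}

Let $w$ satisfy $(H_N)$, and put $e^{V(\theta)}=w(\cos\theta)|\sin\theta|$. The numbers $r_m$ are then real. The Geronimus relations \cite[Theorem 13.1.7]{Simon}, written in terms of $r_m=\Phi_m(0)$, are
\begin{equation}\label{Ger}
\begin{aligned}
2a_n&=r_{2n-1}-r_{2n+1}-r_{2n}(r_{2n-1}+r_{2n+1}),\\
4b_n^2&=(1+r_{2n})(1-r_{2n+1}^2)(1-r_{2n+2}).
\end{aligned}
\end{equation}
We will apply Proposition \ref{P4} at scale $2n$, with $\Theta=\{\theta:\cos\theta\in S\}$. Throughout, $s=\log2n$.

\subsection{Calculation of the profiles}
Let $\theta_j\in\Theta$, $c=\cos\theta_j$ and $\tau=|\theta-\theta_j|$. If $c=\pm1$, then $|\cos\theta-c|$ is $\frac12\tau^2$ times a smooth factor equal to $1$ at $\theta_j$. If $|c|<1$, it is $\tau\sin\theta_c$ times such a factor. By \eqref{H1} and the chain rule,
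\[
V(\theta)=2\gamma\log\tau+U\big(\log\tfrac1\tau\big)+\tilde R(\theta),\qquad \tau^k\tilde R^{(k)}(\theta)=O\big(|\log\tau|^{-N}\big),\quad k=1,2,3,
\]
where
\begin{equation}\label{dict}
\begin{aligned}
\gamma&=\lambda_c+\tfrac12,& U(y)&=u_c(2y+\log2)&&\text{if }c=\pm1,\\
\gamma&=\tfrac12\lambda_c,& U(y)&=u_c(y-\log\sin\theta_c)&&\text{if }|c|<1 .
\end{aligned}
\end{equation}
In both cases $\gamma>-\frac12$, $U$ is slow, and \eqref{V1} holds. Moreover
\begin{equation}\label{odd}
V(\theta_j+\tau)-V(\theta_j-\tau)=O\big(|\log\tau|^{-N-1}\big).
\end{equation}
This follows from \eqref{H1} and \eqref{H2} if $|c|<1$. If $c=\pm1$, the left side vanishes.

Define $h$ by \eqref{V2} for $|\xi|\le\sqrt{2n}$, and extend it by
\[
h'(\xi)=\chi\big(\xi/\sqrt{2n}\big)\,\frac d{d\xi}\Big(V\big(\theta_j+\tfrac\xi{2n}\big)-2\gamma\log|\xi|\Big).
\]
On the support of $h'$ we have $s-\log|\xi|\ge s/3$ for large $n$. Hence $\|h\|_0=O(s^{-\rho}+s^{-N})$, and $h$ is a profile at scale $2n$.

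Choose $K\ge3$ with $K\min(\rho,N)>N$, and $\delta$ as in Proposition \ref{P2}. Put
\[
h^s(\xi)=\sum_{k=1}^{K-1}\frac{U^{(k)}(s)}{k!}(-\log|\xi|)^k .
\]
We claim that
\begin{equation}\label{happrox}
\|h-h^s\|_\delta=O(s^{-N}).
\end{equation}
For $|\xi|\le\sqrt{2n}$, apply Taylor's formula to $U(s-\log|\xi|)$ and its first three derivatives. The remainders are $O(s^{-K\rho}(1+|\log|\xi||)^K)$, and the weight in the norm absorbs the logarithms. The term $\tilde R$ contributes $O(s^{-N})$, by the bounds above and \eqref{odd}. The range $|\xi|>\sqrt{2n}$ contributes $O(n^{-\delta/3})$. This proves \eqref{happrox}.

Let $F(s)=\sum_{k<K}\cF_k[h^s,\dots,h^s]$. Modulo constants, $\xi\partial_\xi h^s=-\partial_sh^s+O(s^{-K\rho})$ in $X_\delta$. So \eqref{Taylor}, \eqref{GF} and \eqref{happrox} give
\begin{equation}\label{FGs}
\cF(h)=F(s)+O(s^{-N}),\qquad \cG(h)=F(s)-F'(s)+O(s^{-N}).
\end{equation}
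By multilinearity and Proposition \ref{P3}, up to $O(s^{-K\rho})$ the function $F$ is given by a real differential series in $U$ that depends only on $\gamma$. It begins with
\[
F(s)=\gamma-\tfrac12U'(s)+\tfrac12\big(\log4+\psi(\gamma+\tfrac12)\big)U''(s)+\cdots .
\]
Expand each $U^{(k)}(s)$ about $s_0=s-\log4=\log(n/2)$. This operation commutes with differentiation of series, and it gives another such series:
\begin{equation}\label{Fser}
F(s)=\gamma-\tfrac12U'(s_0)+\tfrac12\psi(\gamma+\tfrac12)U''(s_0)+\cdots .
\end{equation}

All errors in this section that do not come from $R_c$ are $o(s^{-N})$. So each $O(s^{-N})$, here and below, becomes $o(s^{-N})$ if the hypotheses hold with $o$.

\subsection{Computing the asymptotic behavior of $a_n$, $b_n$}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\cF_\pm$ and $\cG_\pm$ be the values of the functionals for $c=\pm1$. By Proposition \ref{P4}, for $|m-2n|\le2$,
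\[
r_m=\frac{\cF_++(-1)^m\cF_-}{2n}+O(n^{-9/8}),\qquad r_m-r_{m+2}=\frac{\cG_++(-1)^m\cG_-}{2n^2}+O(n^{-17/8}).
\]
Insert these in \eqref{Ger}, and put $\mathcal Q_\pm=\cF_\pm^2-\cG_\pm+\frac14$. We find
\begin{equation}\label{abQ}
a_n=\frac{\mathcal Q_--\mathcal Q_+}{4n^2}+O(n^{-17/8}),\qquad
b_n=\frac12+\frac{1-2\mathcal Q_+-2\mathcal Q_-}{16n^2}+O(n^{-17/8}).
\end{equation}
By \eqref{FGs}, at each endpoint $\mathcal Q=(F-\frac12)^2+F'+O(s^{-N})$. By \eqref{dict} and \eqref{Fser},
\begin{equation}\label{Fend}
F-\tfrac12=\lambda-u'+2\psi(\lambda+1)u''+\cdots,\qquad F'=-2u''+4\psi(\lambda+1)u'''+\cdots,
\end{equation}
where $\lambda=\lambda_c$, $u=u_c$, and the derivatives are taken at $2s_0+\log2=\log(n^2/2)$. We define $Q_\lambda[u]$ to be the series $(F-\frac12)^2+F'$. Its terms of order at most $2$ are as stated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Hypothesis $(H_4)$ holds with $\lambda_1=0$, $u_1(y)=\log(y+\log2k)$, $\lambda_{-1}=\beta$ and $u_{-1}=0$. Thus $Q_-=\beta^2$. Since $\psi(1)=-\gamma_E$, \eqref{Fend} gives
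\[
Q_0[u]=u'^2-2u''+4\gamma_E(u'u''-u''')+(\text{terms of order}\ge4).
\]
With $L=\log(kn^2)$ we get $Q_+=3L^{-2}-12\gamma_EL^{-3}+O(L^{-4})=\frac34\mathcal L^{-2}+O(L^{-4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Define $W_\lambda[u]$ to be twice the series \eqref{Fser}, under the second substitution in \eqref{dict}. Its argument is $s_0-\log\sin\theta_c=\log\frac n{2\sin\theta_c}$.

Let $\phi_j$ be defined like $\hat\phi_j$, with $V$ in place of $\hat V$. The integral converges by \eqref{odd}. The difference $\hat V-V$ has $L^1$ norm $O(1/n)$ and is supported within $1/n$ of $\Theta$. Together with \eqref{odd}, this gives
\[
|\hat\phi_j-\phi_j|\le\frac Cn+C\int_0^{1/n}\frac{|V(\theta_j+\tau)-V(\theta_j-\tau)|}\tau\,d\tau=O(s^{-N}).
\]
Since $V$ is even, $\phi_j=0$ for $\theta_j\in\{0,\pi\}$. At $\theta_j=\pm\theta_c$ we have $\phi_j=\pm\phi_c$, where
\[
\phi_c=\frac{\sin\theta_c}\pi\,\mathrm{p.v.}\!\int_0^\pi\frac{V(t)\,dt}{\cos t-\cos\theta_c}=\omega_c+\theta_c-\frac\pi2 .
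\]
Here we used that the conjugate function of $\log|\sin\theta|$ is $\arg(1-e^{2i\theta})=\theta-\frac\pi2$ on $(0,\pi)$.

The points $\pm\theta_c$ have the same real series $F$. So \eqref{r1} and \eqref{FGs} give, for $|m-2n|\le2$,
\[
r_m=\frac1{2n}\Big(\cF_++(-1)^m\cF_-+\sum_cW_c\cos(m\theta_c+\phi_c)\Big)+O(n^{-1}s^{-N}).
\]
The endpoint terms cancel in $r_m-r_{m+2}$. Hence, for $m=2n-1$ and $m=2n$,
\[
r_m-r_{m+2}=-\frac1n\sum_cW_c\sin\theta_c\cos\big((m+2)\theta_c+\omega_c\big)+O(n^{-1}s^{-N}).
\]
By \eqref{Ger}, $a_n=\frac12(r_{2n-1}-r_{2n+1})+O(n^{-2})$ and $b_n=\frac12+\frac14(r_{2n}-r_{2n+2})+O(n^{-2})$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The function $\ell^{-N}\sin\ell$ satisfies the bounds in \eqref{H1}, is symmetric about $c$, and is smooth elsewhere. So $w$ satisfies $(H_N)$, and the $o$ versions of the estimates above hold for $w$, except for \eqref{happrox} and \eqref{FGs} at the points with $\cos\theta_j=c$.

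At such a point, let $h$ and $h^0$ be the profiles of $w$ and $w_0$. Put $\varkappa=2$ if $c=\pm1$, and $\varkappa=1$ otherwise. For a real constant $s_1$ we have $\ell=\varkappa s+s_1-\varkappa\log|\xi|+O(|\xi|/n)$. As in the proof of \eqref{happrox},
\[
h-h^0=(\varkappa s)^{-N}\Im\big(e^{i(\varkappa s+s_1)}|\xi|^{-i\varkappa}\big)+o(s^{-N})\qquad\text{in }X_\delta .
\]
Both profiles tend to $0$. By \eqref{Taylor} and our choice of $K$, $\cF(h)-\cF(h^0)=\cF_1[h-h^0]+o(s^{-N})$, and likewise for $\cG$. Proposition \ref{P3} now gives
\[
\cF(h)=F(s)+(\varkappa s)^{-N}\Im\big(e^{i(\varkappa s+s_1)}\Lambda(-i\varkappa)\big)+o(s^{-N}).
\]
It also gives $\cG_1[|\xi|^\sigma]=(1+\sigma)\Lambda(\sigma)$. So at an endpoint, where $2\gamma-1=2\lambda_c$,
\begin{equation}\label{osc}
\mathcal Q=Q_{\lambda_c}[u_c]+(2s)^{-N}\Im\big(e^{i(2s+s_1)}(2\lambda_c+2i)\Lambda(-2i)\big)+o(s^{-N}).
\end{equation}
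The function $\Lambda$ has no zeros on the imaginary axis except $0$. Since $s=\log2n$ tends to infinity with increments tending to $0$, the imaginary parts above have no limit. The claim for $S=\{-1,1\}$ follows from \eqref{abQ}. For $|c|<1$ we use also that the larger of $|\cos y|$ and $|\cos(y+\theta_c)|$ is bounded below, uniformly in $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply the $o$ version of Theorem \ref{T2} with $N=2$, $\lambda_1=\alpha$, $u_1(y)=\log(y+\log\kappa)$, $\lambda_{-1}=\beta$ and $u_{-1}=0$. Then $Q_-=\beta^2$. With $L=2\log n+\log(\kappa/2)$,
\[
Q_+=\alpha^2-\frac{2\alpha}L+\frac{3-4\alpha\psi(\alpha+1)}{L^2}+O(L^{-3})
=\alpha^2-\frac{8B}{\log n}-\frac{8C}{\log^2n}+O(\log^{-3}n),
\]
where $B$ and $C$ are as stated. This proves \eqref{Ma} and \eqref{Mb}.

For the second part, take
\[
w(x)=(1-x)^\alpha(1+x)^\beta\,\ell\,\exp\big(\ell^{-2}\sin\ell\big),\qquad \ell=\log\frac4{1-x}.
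\]
This weight is real analytic on $(-1,1)$. It satisfies \eqref{limits}, and \eqref{reg} with $O$. By \eqref{abQ} and \eqref{osc}, both $a_n$ and $b_n$ contain an additional term equal to $n^{-2}\log^{-2}n$ times a bounded sequence without a limit. No choice of $B$ and $C$ can absorb it.
\end{proof}

\appendix
\section{Calculation of the local functionals}\label{App}

We prove Proposition \ref{P3} by applying Proposition \ref{P4} to perturbations of $f_0(\theta)=|1-e^{i\theta}|^{2\gamma}$. The monic orthogonal polynomials of $f_0$ are the circular Jacobi polynomials \cite[Section 8.2]{Ismail}:
\begin{equation}\label{CJ}
\Phi_m^0(z)=\frac{(2\gamma+1)_m}{(\gamma+1)_m}\,{}_2F_1(-m,\gamma+1;2\gamma+1;1-z),\qquad \Phi_m^0(0)=\frac\gamma{m+\gamma}.
\end{equation}
Since $\log f_0$ has mean zero, Szeg\H{o}'s theorem gives $\|\Phi_m^0\|\to1$.

Let $\mathcal D$ be the space of real even functions in $C_c^\infty(\R\setminus\{0\})$. For $h\in\mathcal E_\delta$, put $h_R=(1-\chi(R\xi))\chi(\xi/R)h$. Its real and imaginary parts lie in $\mathcal D$, and
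\begin{equation}\label{dense}
h_R\to h,\qquad \xi h_R'\to\xi h'\qquad\text{in }X_\delta\text{ as }R\to\infty .
\end{equation}

For $h\in\mathcal D$ with $\|h\|_0<\epsilon_0$, consider the weight $f_0(\theta)e^{h(n\theta)}$ on $[-\pi,\pi]$. It is even and satisfies \eqref{V1} with $\Theta=\{0\}$, uniformly in $n$. At scale $m=xn$, $1\le x\le2$, it has a profile within $O(1/n)$ of $h(\cdot/x)$ in $X_0$. By Propositions \ref{P2} and \ref{P4}, uniformly in $x$ as $n\to\infty$,
\begin{equation}\label{test}
mr_m=\cF\big(h(\cdot/x)\big)+o(1),\qquad m^2(r_m-r_{m+2})=2\cG\big(h(\cdot/x)\big)+o(1).
\end{equation}

\subsection{Proof of parts (a) and (b)}
Take $h=0$ in \eqref{test}. By \eqref{CJ}, $\cF(0)=\cG(0)=\gamma$ for every $\gamma>-\frac12$. The matrix $\cA[h]$ depends only on $v=2\gamma\log|\xi|+h$. Hence $\cF(2t\log|\xi|)=\gamma+t$ for small real $t$. This proves (a).

Sum the second relation in \eqref{test} over $m=n,n+2,\dots$ up to $xn$, and use the first. Letting $n\to\infty$, we get
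\[
\cF(h)-\frac1x\cF\big(h(\cdot/x)\big)=\int_1^x\cG\big(h(\cdot/y)\big)\frac{dy}{y^2}.
\]
Replace $h$ by $th$, and compare the coefficients of $t^k$ using \eqref{Taylor}. Then differentiate at $x=1$. This gives \eqref{GF} on $\mathcal D$. It extends to $\mathcal E_\delta$ by polarization and \eqref{dense}.

If $h$ is real and even, \eqref{aux} and \eqref{Aexp} show that $\overline{\cA(-\bar\zeta)}=-\cA(\zeta)$. By uniqueness, $\overline{P(-\bar\zeta)}=P(\zeta)$. So $\cF(h)$ is real by \eqref{FG}. Therefore $\cF_k[h,\dots,h]$ is real for $h\in\mathcal D$, and by \eqref{dense} for real $h\in\mathcal E_\delta$. This proves (b).

\subsection{Proof of part (c)}
Put $\nu=\gamma-\frac12$, and let $J_\nu$ be the Bessel function. By \eqref{CJ}, locally uniformly in $x$,
\[
n^{-\gamma}\Phi_n^0(e^{2ix/n})\to\frac{\Gamma(\gamma+1)}{\Gamma(2\gamma+1)}\,{}_1F_1(\gamma+1;2\gamma+1;2ix).
\]
Differentiate Kummer's formula ${}_1F_1(\gamma;2\gamma;2ix)=\Gamma(\nu+1)e^{ix}(x/2)^{-\nu}J_\nu(x)$ and use the duplication formula for $\Gamma$. We obtain, locally uniformly for $x>0$,
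\begin{equation}\label{MH}
f_0(2x/n)^{1/2}\,\Phi_n^0(e^{2ix/n})\to\sqrt{\pi x/2}\;e^{ix}\big(J_\nu(x)+iJ_{\nu+1}(x)\big).
\end{equation}
The same limit holds for $\Phi_{n-1}^0$. Replacing $x$ by $-x$ conjugates the left side.

Let $h\in\mathcal D$. In $L^2(f_0\,d\theta/2\pi)$, let $H$ be multiplication by $h(n\theta)$, and let $\Pi$ be the orthogonal projection onto the polynomials of degree less than $n$. For small real $t$, the monic orthogonal polynomial of degree $n$ for the weight $f_0(\theta)(1+th(n\theta))$ is
\[
\Phi_n^0-t(1+t\Pi H)^{-1}\Pi H\Phi_n^0=\Phi_n^0-t\Pi H\Phi_n^0+t^2\Pi H(1+t\Pi H)^{-1}\Pi H\Phi_n^0 .
\]
On the range of $\Pi$, evaluation at $0$ is the inner product with $k_n=\|\Phi_{n-1}^0\|^{-2}\Phi_{n-1}^{0*}$. By \eqref{MH}, $\|H\Phi_n^0\|$ and $\|Hk_n\|$ are $O(n^{-1/2})$. Hence, uniformly in $n$,
\[
nr_n=n\Phi_n^0(0)-tn\langle H\Phi_n^0,k_n\rangle+O(t^2).
\]
Let $n\to\infty$. By \eqref{test}, the left side tends to $\cF(\log(1+th))=\gamma+t\cF_1[h]+O(t^2)$. On the circle $\overline{\Phi_{n-1}^{0*}}=z^{1-n}\Phi_{n-1}^0$, so the limit of the inner product follows from \eqref{MH}. Comparing the terms linear in $t$ gives
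\[
\cF_1[h]=-\int_0^\infty h(2x)\,x\big(J_\nu^2-J_{\nu+1}^2\big)\,dx=\int_0^\infty2xh'(2x)\,J_\nu J_{\nu+1}\,dx .
\]
In the last step we used $(xJ_\nu J_{\nu+1})'=x(J_\nu^2-J_{\nu+1}^2)$.

The product $J_\nu J_{\nu+1}$ is $O(x^{2\gamma})$ at $0$ and $O(1/x)$ at infinity. By \eqref{dense} and dominated convergence, the last expression for $\cF_1[h]$ remains valid for $h=|\xi|^\sigma$ with $-\delta<\sigma<0$. The Weber--Schafheitlin integral \cite[(10.22.57)]{DLMF}, combined with the duplication formula, reads
\[
\int_0^\infty x^\sigma J_\nu(x)J_{\nu+1}(x)\,dx=\frac{\Gamma\big(\frac{1-\sigma}2\big)\Gamma\big(\nu+1+\frac\sigma2\big)}{2\sqrt\pi\,\Gamma\big(1-\frac\sigma2\big)\Gamma\big(\nu+1-\frac\sigma2\big)},\qquad -2\nu-2<\sigma<0 .
\]
Thus $\cF_1[|\xi|^\sigma]=\Lambda(\sigma)$ for $-\delta<\sigma<0$. The map $\sigma\mapsto|\xi|^\sigma\in X_\delta$ is analytic in the strip $|\Re\sigma|<\delta$, so the identity holds throughout the strip. Finally, since $\psi(1)-\psi(\frac12)=\log4$,
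\[
\Lambda(\sigma)=\frac\sigma2+\frac{\sigma^2}2\big(\log4+\psi(\gamma+\tfrac12)\big)+O(\sigma^3).
\]
This gives the values of $\cF_1$ at $\log|\xi|$ and $\log^2|\xi|$, and completes the proof of Proposition \ref{P3}.\qed

\end{document}
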